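\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\begin{document}

\begin{center}
{\bf Quantum Bubbles of Arbitrary Shape in 2+1 Dimensional Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: A bubble of anti-de Sitter space in a flat 2+1 dimensional exterior is studied without circular symmetry, at zero total angular momentum. The gravitational constraints are solved for any tension of the bounding string, leaving two $SL(2,R)$ currents. At the critical tension the bubble is quantized with all its non-radial modes, with no WKB approximation and no expansion in Newton's constant. The physical states are shown to have positive norm, and their masses and degeneracies are obtained in closed form. For a circular ring the bound states are classified at every tension. The radius is never less than twice the Planck length, and its exact distribution is found at the critical tension.

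\section{Introduction}

Gravity in 2+1 dimensions can be solved when it is pure or coupled to point particles \cite{djh,witten}. A vacuum bubble is a harder problem, since its wall is a string and carries infinitely many degrees of freedom. Zaidi and Gegenberg \cite{zg} quantized such a bubble along the lines of the 3+1 dimensional treatment of \cite{fmp}. They took the string to be circular, found a wave functional of WKB form, and estimated the uncertainty of the radius in a particular gauge. Later work has gone beyond the WKB approximation for dust shells, but it too keeps only the radial mode \cite{bbn,or,aes}.

Self-gravitating strings without symmetry have been studied classically \cite{benm,bmp,ckmmp}. In particular, Banerjee, Mukhopadhyay and Policastro \cite{bmp} recovered the Nambu--Goto equation from the junction conditions, in an expansion in the tension. They asked whether the spectrum of the quantum string also arises from quantized three dimensional gravity with junctions. We know of no non-perturbative quantization in which a self-gravitating wall keeps its non-radial modes.

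Here we give one. The inner region has cosmological constant $-1/\ell^2$, the outer region is a static cone of mass $M$, and the string has tension $\sigma$. At the critical tension $\sigma=1/8\pi G\ell$, which is the threshold for the decay of flat space \cite{cdl}, the spectrum is
\begin{equation}
M^2=8\pi\hbar\sigma\,(N-a-4GMm),\qquad 0<4GM<1. \label{main}
\end{equation}
The quantum numbers $N$ and $m$ are integers with $|m|\le N$, and $a$ is the usual ordering constant of the string.

The model is solvable because its constraints turn out to be those of the $SL(2,R)$ Wess--Zumino--Witten string with spectral flow \cite{mo}. The flow parameter is an integer in \cite{mo} and a fixed fraction on orbifolds \cite{mm}. Here it is the dynamical variable $4GM$. Related facts are known for surfaces in a fixed background. Minimal surfaces in flat space correspond to surfaces of critical mean curvature in hyperbolic space \cite{bryant}, and boundaries of critical mean curvature in $AdS_3$ obey the Wess--Zumino--Witten equations \cite{ahm}. What we add is the derivation of the currents, their representation and the flow from the gravitational action, and the resulting quantum theory.

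The constraints are solved in section 2 for arbitrary shape and tension. In section 3 the critical bubble is quantized, with the constraints imposed on the states as in the covariant theory of the free string. In section 4 the gauge is fixed before quantization, and the same mass formula results. The radius of a circular ring is treated in section 5, and the limitations of the results are discussed in section 6.

\section{Solution of the Constraints}

We use the triad $e$ and spin connection $\omega$. They are one-forms with values in Minkowski space, whose orthonormal basis satisfies
\[
t_0\cdot t_0=-1,\qquad t_0\times t_1=t_2,\qquad t_1\times t_2=-t_0,\qquad t_2\times t_0=t_1 .
\]
Exterior products are understood, $D=d+\omega\times$, and $F=d\omega+\frac12\omega\times\omega$. The coordinates $(t,r,\phi)$ are chosen so that the string lies at $r=1$, which does not restrict its shape. A prime denotes $\partial_\phi$, and $\oint$ denotes the {\it average} over $\phi$. The action is
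\begin{align}
S={}&\frac1{8\pi G}\int e\cdot\Big(F-\frac\lambda6\,e\times e\Big)-\int M\,dt\nonumber\\
&+\int_{r=1}dt\,d\phi\,\Big[p\cdot e_t-\nu_+(p+\sigma e_\phi)^2-\nu_-(p-\sigma e_\phi)^2\Big], \label{action}
\end{align}
where $\lambda=-1/\ell^2$ for $r<1$ and $\lambda=0$ for $r>1$. Elimination of the momentum density $p$ and the multipliers $\nu_\pm$ turns the second line into $-\sigma$ times the area of the world sheet, so that $\sigma$ is the $\mu/4\pi$ of \cite{zg}. The fields are regular at the centre. The tangential part of $e$ is continuous at the string, while $\omega$ may jump.

On a large outer circle we require
\begin{equation}
\omega_\phi=-w\,t_0,\qquad \omega_t\parallel t_0,\qquad e^0_\phi=0,\qquad e^0_t=1, \label{bc}
\end{equation}
where $w=4GM$ is independent of $\phi$ and $0<w<1$. These conditions describe a cone with deficit angle $2\pi w$ and no spin \cite{djh}. We write $\alpha=1-w$. The bulk action has the boundary variation $\int\delta M\,dt$, which is cancelled by the second term of Eq.(\ref{action}).

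The multipliers $\omega_t$ and $e_t$ impose on each slice the constraints
\begin{equation}
De=0,\qquad F-\frac\lambda2\,e\times e=-8\pi G\,p\,\delta(r-1)\,dr\,d\phi . \label{gauss}
\end{equation}
Apart from the terms in $\nu_\pm$, the remaining Lagrangian is $(8\pi G)^{-1}\int\dot\omega\cdot e-M$.

In the outer region $\omega$ is flat. A Lorentz transformation which is the identity on the outer circle therefore brings it to the form $-wt_0\,d\phi$. This transformation is homotopic to a constant on the string, so it extends over the inner region. Now $De=0$ and Eq.(\ref{bc}) give $e^0=dx^0$, where we set $x^0=t$ on the outer circle. Let $T=\oint x^0$ be the mean exterior time on the string. The outer part of the Lagrangian is
\begin{equation}
\frac{\dot w}{8\pi G}\int d\phi\,dx^0-M=\dot M(T-t)-M ,
\end{equation}
which equals $-M\dot T$ up to a total derivative.

The only condition that the outer region places on the string is $\oint e^0_\phi=0$. Indeed, let $\nabla=\partial_\phi-wt_0\times$. Since $w$ is not an integer, this condition allows us to solve $e_\phi=\nabla x$ for a periodic $x$, which is unique when $T$ is given. The vector $x$ is the position of the string in the cone. Extending it outwards and putting $e=Dx$ solves the constraints, and the choice of extension drops out of the action.

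In the inner region Eq.(\ref{gauss}) states that $A^\pm=\omega\pm e/\ell$ are flat \cite{witten}. Up to a total time derivative,
\[
\dot\omega\cdot e=\frac\ell4\big(\dot A^+\cdot A^+-\dot A^-\cdot A^-\big).
\]
Any variation of a flat connection on a disc has the form $D_A\xi=d\xi+A\times\xi$. As in \cite{emss}, Stokes' theorem then reduces the symplectic form to the boundary:
\begin{equation}
\Omega_\pm(\delta A,D_A\xi)=\pm\frac{\hbar k}2\oint\xi\cdot\delta A_\phi,\qquad k=\frac{\ell}{4G\hbar}. \label{omega}
\end{equation}
Our convention is that $H$ generates the flow $X$ if $\delta H=\Omega(\delta,X)$. From now on $A^\pm$ denotes the $\phi$ component on the string. It ranges over the set $\cO$ of loops whose holonomy is trivial in the universal cover of $SL(2,R)$.

Finally, the delta function in Eq.(\ref{gauss}) gives $8\pi Gp=\frac12(A^++A^-)+wt_0$. With $\gamma=8\pi G\sigma\ell$, the vectors $V_\pm=8\pi G(p\pm\sigma e_\phi)$ are
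\begin{equation}
V_\pm=\frac{1\pm\gamma}2A^++\frac{1\mp\gamma}2A^-+wt_0 .
\end{equation}
This completes the reduction. {\it For any shape and tension, the bubble is described by $A^\pm\in\cO$ and the pair $(M,T)$, with symplectic form $\Omega_++\Omega_--dM\wedge dT$ and constraints}
\begin{equation}
V_+^2=0,\qquad V_-^2=0,\qquad \oint(A^+-A^-)^0=0. \label{constraints}
\end{equation}

These constraints are first class. The last generates rigid rotations about $t_0$. By Eq.(\ref{omega}), the function $(\hbar k/4\gamma)\oint fV_+^2$ generates the variation with $\xi^\pm=(\gamma\pm1)fV_+/2\gamma$, for which
\begin{equation}
\delta V_-=\frac{1-\gamma^2}{4\gamma^2}\,f\,V_+\times V_-,\qquad \delta V_+=\nabla(fV_+)+\delta V_- . \label{flow}
\end{equation}
Hence $\delta V_-^2=0$ and $\delta V_+^2=f(V_+^2)'+2f'V_+^2$. The constraint $V_-^2$ behaves in the same way. At the critical tension, $\gamma=1$, the two sectors decouple and $V_\pm=A^\pm+wt_0$.

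Every regular bubble gives a solution of Eq.(\ref{constraints}). As is usual in the first order formalism \cite{witten}, we also admit the solutions for which the triad degenerates. This continues the motion through cusps and through the collapse of the ring, and it is part of the definition of the quantum model.

\section{Quantization}

Let $\gamma=1$, and define
\begin{equation}
J^3_n=\frac k2\oint e^{in\phi}(A^+)^0,\qquad
J^\pm_n=\frac k2\oint e^{in\phi}\big[(A^+)^1\pm i(A^+)^2\big].
\end{equation}
The modes $\bar J^a_n$ are defined from $A^-$ by the same formulas with $i\to-i$. The brackets that follow from Eq.(\ref{omega}) give two commuting copies of the algebra
\begin{gather}
[J^3_n,J^3_r]=-\tfrac k2\,n\,\delta_{n+r,0},\qquad [J^3_n,J^\pm_r]=\pm J^\pm_{n+r},\nonumber\\
[J^+_n,J^-_r]=-2J^3_{n+r}+kn\,\delta_{n+r,0}, \label{km}
\end{gather}
with $(J^3_n)^\dagger=J^3_{-n}$ and $(J^+_n)^\dagger=J^-_{-n}$.

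Since $\cO$ is the orbit of $A=0$, we quantize it by the vacuum representation $\cV$. This is generated by the negative modes from a unit vector $|0\rangle$ with $J^a_n|0\rangle=0$ for $n\ge0$. It is the orthogonal sum of finite dimensional spaces $\cV(N,m)$, where $N$ is the level and $m$ is the eigenvalue of $J^3_0$, with $|m|\le N$. The Hermitian form on $\cV$ is indefinite.

For $k>2$ the Sugawara operators
\begin{equation}
S_n=\frac1{k-2}\sum_r:\!\tfrac12J^+_rJ^-_{n-r}+\tfrac12J^-_rJ^+_{n-r}-J^3_rJ^3_{n-r}\!: \label{sug}
\end{equation}
satisfy $[S_n,J^a_r]=-rJ^a_{n+r}$ and $S_0=N$. They obey the Virasoro algebra with central charge $c=3k/(k-2)$ \cite{mo}. The modes $\frac k4\oint e^{in\phi}V_+^2$ of the constraint are represented by $L_n-a\delta_{n,0}$, where
\begin{equation}
L_n=S_n-wJ^3_n-\tfrac k4w^2\delta_{n,0}. \label{Ln}
\end{equation}
These operators generate exactly the classical transformations, Eq.(\ref{flow}). By Eq.(\ref{km}) they obey the Virasoro algebra with the same $c$ for every real $w$.

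Since $M=i\hbar\,\partial/\partial T$, a stationary wave function is $e^{-iMT/\hbar}\psi$ with $\psi\in\cV\otimes\bar\cV$. The physical states are defined by
\begin{equation}
(L_n-a\delta_{n,0})\psi=(\bar L_n-a\delta_{n,0})\psi=0\quad(n\ge0),\qquad (J^3_0-\bar J^3_0)\psi=0. \label{phys}
\end{equation}
We assume that
\begin{equation}
k>25/11,\qquad 0\le a<1 . \label{range}
\end{equation}
The first condition says that $\ell$ exceeds $100/11$ Planck lengths $G\hbar$, and it gives $3<c<25$. The choice $a=0$ is distinguished by the fact that flat space without a bubble, $w=N=0$, then solves the constraints.

The zero modes in Eq.(\ref{phys}) require $\bar m=m$, $\bar N=N$ and
\begin{equation}
N-wm-\tfrac k4w^2=a . \label{shell}
\end{equation}
The $L_n$ preserve $m$, so each solution $(N,m)$ of this equation can be treated separately. It remains to count the vectors of $\cV(N,m)$ annihilated by all $L_n$ with $n>0$, and to find the sign of their norm. No-ghost theorems for $AdS_3$ strings are given in \cite{egp,mo}. For the present case we adapt the method of \cite{thorn}, which compares dimensions with signatures. The signature, written sig, is the number of positive directions minus the number of negative ones.

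First, the form on $\cV$ is non-degenerate for all $k>2$. Otherwise its kernel, which is invariant under the currents, would have a lowest level $N\ge1$. A vector of largest charge $m$ in the kernel at that level is annihilated by $J^+_0$ and by all positive modes. Eq.(\ref{sug}) would then give $N=-m(m+1)/(k-2)\le0$, a contradiction.

The signature of $\cV(N,m)$ is therefore independent of $k$, and we may compute it as $k\to\infty$. In that limit the $J^a_n/\sqrt k$ with $n\neq0$ become free oscillators, and only those of $J^3$ have negative norm. Hence
\begin{align}
\sum\dim\cV(N,m)\,q^Ny^m&=Z(q,y)\prod_{n\ge1}(1-q^n)^{-1},\nonumber\\
\sum{\rm sig}\,\cV(N,m)\,q^Ny^m&=Z(q,y)\prod_{n\ge1}(1+q^n)^{-1}, \label{char}
\end{align}
where
\begin{equation}
Z(q,y)=\prod_{n\ge1}\frac1{(1-yq^n)(1-y^{-1}q^n)}=\sum d(N,m)\,q^Ny^m . \label{Z}
\end{equation}

Next, let $\Gamma_n(\Delta)$ be the Gram matrix of the ordered level $n$ descendants $L_{-r_1}\cdots L_{-r_l}\chi$ of a unit highest weight vector $\chi$ of weight $\Delta$. Write $c=13+12\cos\beta$ with $0<\beta<\pi$. By the Kac determinant formula \cite{kac}, $\Gamma_n(\Delta)$ is singular only at the points
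\[
\Delta_{r,s}=\tfrac14(1-r^2)e^{i\beta}+\tfrac14(1-s^2)e^{-i\beta}+\tfrac12(1-rs),
\]
where $r,s$ are positive integers with $rs\le n$. Such a point is real only if $r=s$, and then
\[
\Delta_{r,r}+n\ \ge\ \Delta_{r,r}+r^2=1+(r^2-1)\frac{25-c}{24}\ \ge\ 1 .
\]
Thus $\Gamma_n(\Delta)$ is non-singular for $\Delta+n<1$, and its signature there may be computed as $\Delta\to-\infty$. If each $L_{-r}$ is divided by $(2r|\Delta|)^{1/2}$, the matrix tends to a diagonal one with entries $(-1)^l$. The sizes and signatures of these matrices consequently have the generating functions $\prod(1-q^n)^{-1}$ and $\prod(1+q^n)^{-1}$.

Now fix a solution of Eq.(\ref{shell}). For $j\le N$ let $P_j$ be the subspace of $\cV(j,m)$ annihilated by all $L_n$ with $n>0$. Its weight is $a-N+j$. We claim that the form is non-degenerate on $P_j$, and that $\cV(j,m)$ is the orthogonal sum of $P_j$ and the descendants of the $P_i$ with $i<j$.

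Suppose this holds below level $j$. The space $W=\sum_{n>0}L_{-n}\cV(j-n,m)$ is then spanned by those descendants. Descendants of different $P_i$ are orthogonal, because a highest weight vector is orthogonal to the image of every $L_{-n}$ with $n>0$. The descendants of $P_i$ have as Gram matrix the tensor product of $\Gamma_{j-i}(a-N+i)$ with the form on $P_i$. This is non-singular, since $a-N+j<1$. So the descendants are independent and the form is non-degenerate on $W$. As $P_j$ is the orthogonal complement of $W$ in the non-degenerate space $\cV(j,m)$, the claim follows.

It follows that, through order $q^N$,
\begin{align*}
\sum_j\dim\cV(j,m)\,q^j&=\Big(\sum_j\dim P_j\,q^j\Big)\prod_{n\ge1}(1-q^n)^{-1},\\
\sum_j{\rm sig}\,\cV(j,m)\,q^j&=\Big(\sum_j{\rm sig}\,P_j\,q^j\Big)\prod_{n\ge1}(1+q^n)^{-1}.
\end{align*}
Comparison with Eq.(\ref{char}) gives $\dim P_N={\rm sig}\,P_N=d(N,m)$. The form is therefore positive definite on $P_N$, and so on the physical space $P_N\otimes\bar P_N$.

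Eq.(\ref{shell}) has a positive root $w$ precisely when $N\ge1$. This root is unique, and it is less than 1 precisely when $N-m<k/4+a$. It satisfies $m+kw/2>0$, which means that the mean momentum of the string points to the future. We have arrived at the main result.

{\it At the critical tension, and under the conditions (\ref{range}), the masses of the bubble are}
\begin{equation}
M_{N,m}=\frac{2\hbar}\ell\Big[\sqrt{m^2+k(N-a)}-m\Big], \label{spectrum}
\end{equation}
{\it where $N\ge1$, $|m|\le N$ and $N-m<k/4+a$. The pair $(N,m)$ contributes $d(N,m)^2$ states, with $d$ given by Eq.(\ref{Z}). Every non-zero physical state has positive norm.}

Eq.(\ref{spectrum}) is the solution of Eq.(\ref{main}). The mass is a self-adjoint operator on the completed sum of the physical spaces, and it generates unitary evolution in $T$. As $G\to0$ at fixed $\sigma$, we recover the spinless states of the free closed string.

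Gravity changes the upper part of the spectrum completely. Eq.(\ref{shell}) gives $(1-w)N\le a+k/4$, so only finitely many states lie below any mass less than $1/4G$. The integer $h=N-m$ takes finitely many values. Each value labels an infinite tower, which approaches the limiting mass as
\begin{equation}
1-4GM\sim\frac{k/4+a-h}{m},\qquad m\to\infty .
\end{equation}

The tower $h=0$ consists of the states
\begin{equation}
(J^+_{-1})^n|0\rangle\otimes(\bar J^+_{-1})^n|0\rangle, \label{ring}
\end{equation}
which are physical because $\cV(j,n)=0$ for $j<n$. They will be identified with the circular ring in section 5. A direct check of positivity is provided by $N=2$, $m=1$. Here $P_2$ is spanned by
\[
\Big[(1+\tfrac12kw)J^+_{-2}-(2-w)J^3_{-1}J^+_{-1}\Big]|0\rangle .
\]
By Eqs.(\ref{km}) and (\ref{shell}) its squared norm is $2k(k+1)(1-a)$, so the bound $a<1$ cannot be improved.

\section{Gauge Fixing and the Shape Modes}

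As for the free string below 26 dimensions \cite{brower}, the central charge leaves a longitudinal mode among the solutions of Eq.(\ref{phys}). To see that the mass formula does not depend on this mode, we now fix the gauge classically. We keep $\gamma=1$.

A future null vector can be written as $V=v(t_0+\cos\theta\,t_1+\sin\theta\,t_2)$. Consider the solutions for which, in both sectors, $v>0$, $\theta$ increases by $2\pi$ around the string, and $\theta'>w$. They form an open set which contains the circular bubbles, for which $\theta'=1$. According to Eq.(\ref{flow}), $\theta-w\phi$ is a scalar under reparametrizations, and here it is monotonic. We may therefore choose the gauge $\theta=\phi+\vartheta$, with $\vartheta$ a constant angle, separately in each sector.

In the frame rotated by $\theta$ the connection is $vu+\alpha t_0$, where $u=t_0+t_1$. This is the Drinfeld--Sokolov form familiar from the boundary of $AdS_3$ \cite{bh}. Parallel transport of a spinor reduces to
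\begin{equation}
\chi''+U\chi=0,\qquad U=\tfrac12\alpha v+\tfrac14\alpha^2 .
\end{equation}
The condition $A\in\cO$ says that this equation has the same monodromy, in the universal cover, as it has for $U=1/4$. Such potentials form the single Virasoro orbit ${\rm Diff}(S^1)/PSL(2,R)$ \cite{orbits}. Put $h=k\oint(\frac14-U)$. Since $m=J^3_0=\frac k2(\oint v-w)$, we have
\begin{equation}
h+(1-w)m=\tfrac k4w^2 . \label{classical}
\end{equation}

In the rotating frame a variation that preserves the gauge is $\delta A=\delta v\,u+\delta\alpha\,t_0+v\,\delta\vartheta\,t_2$. The parameter $\xi=-t_0$ gives $\delta\vartheta=1$ at fixed $\alpha$ and $U$. The parameter $\xi=t_2$ gives $\delta\alpha=\alpha$ at fixed $\vartheta$ and $U$. The general parameter that fixes $\alpha$ and $\vartheta$ is
\[
\xi_f=\alpha f\,t_0-f'\,t_2+(vf+f''/\alpha)\,u,
\]
and it gives $\delta_fU=\frac12f'''+2Uf'+U'f$. For these three choices the right side of Eq.(\ref{omega}), with the upper sign, is respectively
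\[
\hbar\,\delta m,\qquad \frac{\hbar k}2\,\delta\vartheta\oint v,\qquad
-\hbar k\oint f\,\delta U-\frac{\hbar k}2\,\delta\vartheta\oint vf' .
\]
The corresponding changes of $m$ are $0$, $-\frac k2\oint v$ and $\frac k2\oint vf'$. Therefore $\Omega_+=\Omega_V+\hbar\,dm\wedge d\vartheta$, where $\Omega_V(\delta U,\delta_fU)=-\hbar k\oint f\,\delta U$ is the symplectic form of the Virasoro orbit with central charge $6k=3\ell/2G\hbar$. This is the Brown--Henneaux value \cite{bh}, although the bubble has no anti-de Sitter boundary.

The second sector differs only in the sign of the form. Using $\bar m=m$ and $\vartheta=\vartheta_+-\vartheta_-$, we obtain
\begin{equation}
\Omega=\Omega_V(U_+)-\Omega_V(U_-)+\hbar\,dm\wedge d\vartheta-dM\wedge dT,\qquad h_+=h_- .
\end{equation}
This is a Hamiltonian system with time $T$, whose Hamiltonian $M(m,h)$ is given by Eq.(\ref{classical}). The action-angle pair $(\hbar m,\vartheta)$ describes the radial oscillation, and $U_\pm$ describe the shape. The condition $v>0$ becomes $U_\pm>\alpha^2/4$.

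If this inequality is not imposed on the states, the system can be quantized with no anomaly in the constraints. Each orbit gives the unitary vacuum representation of the Virasoro algebra \cite{orbits}, and $m$ becomes an integer. Eq.(\ref{classical}) is then exactly Eq.(\ref{shell}), with $N=m+h$ and $a=0$.

The two methods differ in their multiplicities. In each sector the present one gives the coefficient of $q^h$ in $\prod_{n\ge2}(1-q^n)^{-1}$. For $m\ge h$, Eq.(\ref{Z}) gives the coefficient of $q^h$ in the same product multiplied by $\prod_{n\ge1}(1-q^n)^{-1}$. The extra factor is the longitudinal mode.

\section{The Radius of a Circular Ring}

We now impose circular symmetry, as in \cite{zg}, and allow any tension. We keep $k>25/11$ and take $a=0$. Only $J^+_{-1}$, $J^-_1$, $n=J^3_0$ and their barred partners survive. In the frame rotating with $\phi$ the connections $A^\pm+t_0$ are constant. The holonomy condition makes them unit future timelike vectors, so that $|J^+_{-1}|^2=n(n+k)$ with $n\ge0$. The spin constraint is $\bar n=n$. If $2\pi R$ is the proper length of the ring, then $R^2=e_\phi\cdot e_\phi$, or
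\begin{equation}
R^2=(4G\hbar)^2\,\cD,\qquad \cD=B^\dagger B,\qquad B=J^+_{-1}-\bar J^-_1 .
\end{equation}
The difference of the constraints $V_\pm^2$ now vanishes identically. Their sum, multiplied by $k/8$, is
\begin{equation}
(1-w)\,n+g\,\cD=\tfrac k4w^2,\qquad g=\frac{\gamma^2-1}{4k}. \label{circ}
\end{equation}

As a check, the vector $\frac12(A^++A^-)+t_0=\alpha t_0+8\pi Gp$ has square $-1-R^2/\ell^2$, while $p$ is $\sigma R$ times the unit velocity of the ring. In terms of the proper time derivative $\dot R$ this gives
\[
\big(\dot R^2+1+R^2/\ell^2\big)^{1/2}-\big(\dot R^2+\alpha^2\big)^{1/2}=8\pi G\sigma R,
\]
which is the usual junction condition.

Let $|n\rangle$, $n\ge0$, be the states of Eq.(\ref{ring}), normalized. There is no ambiguity in the ordering of $B$ and $B^\dagger$, since $[B,B^\dagger]=2(\bar J^3_0-J^3_0)$ vanishes on them. By Eq.(\ref{km}), $J^+_{-1}$ raises $n$ by one with coefficient $\sqrt{b_n}$, where $b_n=(n+1)(n+k)$. For $\psi=\sum\psi_n|n\rangle$ we find
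\begin{equation}
(\cD\psi)_n=b_n(\psi_n-\psi_{n+1})+b_{n-1}(\psi_n-\psi_{n-1}). \label{D}
\end{equation}
A symmetric tridiagonal operator with non-zero off-diagonal entries is essentially self-adjoint if its recursion has a solution that is not square summable \cite{akh}. For $\cD$ such a solution is $\psi_n=1$.

Eq.(\ref{D}) is the recursion of the continuous dual Hahn polynomials with parameters $(\frac12,\frac12,k-\frac12)$ \cite{kls}. The polynomials
\begin{equation}
Q_n(x)={}_3F_2\big(-n,\tfrac12+ix,\tfrac12-ix;\,1,k;\,1\big)
\end{equation}
satisfy $\cD Q=(x^2+\frac14)Q$, and they are orthonormal on $x>0$ with weight
\begin{equation}
\rho(x)=2x\tanh(\pi x)\,\frac{|\Gamma(k-\frac12+ix)|^2}{\Gamma(k)^2}.
\end{equation}
Therefore $R=4G\hbar(x^2+\frac14)^{1/2}$. {\it For every tension, the radius has the continuous spectrum $R\ge2G\hbar$.} A gap of this kind was found earlier for a point particle \cite{mw} and a dust shell \cite{aes}.

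At the critical tension the solutions of Eq.(\ref{circ}) are the $|n\rangle$ with $n\ge1$, and their masses are $M_{n,n}$. The circular model thus reproduces the tower $h=0$ of the full theory exactly. The probability distribution of the radius is $Q_n(x)^2\rho(x)\,dx$. By Eq.(\ref{D}), $\cD$ has mean $b_n+b_{n-1}$ and variance $b_n^2+b_{n-1}^2$. The classical turning radius at the same mass is $R_0=\ell(1-\alpha^2)/2\alpha$, and Eq.(\ref{circ}) gives $R_0^2=4(\ell/k)^2n(n+k)$. Hence
\begin{equation}
\langle R^2\rangle=\tfrac12R_0^2+4G\hbar\ell,\qquad
\big[\Delta(R^2)\big]^2=\tfrac12\langle R^2\rangle^2+8G^2\hbar^2(R_0^2+\ell^2).
\end{equation}
These formulas are exact and involve no choice of radial coordinate. The terms without $\hbar$ are the time averages of the classical oscillation. The quantum terms become important at $R_0\sim(G\hbar\ell)^{1/2}$, which is far above the Planck length when $k$ is large.

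For other tensions Eq.(\ref{circ}) is a three-term recursion, which determines $\psi$ from $\psi_0$ for each $w$. It is of second order in $\partial/\partial T$, and its conserved norm, of Klein--Gordon type, is $\sum(n+\frac12kw)|\psi_n|^2$. At large $n$ it has the form
\[
\psi_{n+1}-\Big[2-\frac{2-\alpha/g}n+\dots\Big]\psi_n+\Big[1-\frac2n+\dots\Big]\psi_{n-1}=0 .
\]
The Birkhoff--Adams theorem for a double characteristic root \cite{wongli} then provides two independent solutions with
\begin{equation}
\psi_n\sim n^{-3/4}\exp\big(\pm2\sqrt{\alpha n/g}\,\big).
\end{equation}
If $g<0$ both oscillate, and the norm of every non-zero combination diverges like $\sum n^{-1/2}$.

If $g>0$ one solution grows, so the operator $\alpha n+g\cD$ is essentially self-adjoint. It is bounded below by $\alpha n$. Its spectrum therefore consists of eigenvalues $E_j(w)\ge\alpha j$, $j=0,1,\dots$, whose eigenvectors have finite norm. They are simple because $\psi_0$ determines $\psi$. By the min-max principle each $E_j$ is continuous, non-increasing in $w$, and at least $g/4$.

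Moreover $E_j\to g/4$ as $w\to1$. Indeed, $1/4$ is the bottom of the continuous spectrum of $\cD$, so there is a $(j+1)$-dimensional space of finite sequences on which $\langle\cD\rangle$ is as close to $1/4$ as we please. On this space $\alpha n$ tends to zero. Consequently the equation $E_j(w)=kw^2/4$ has exactly one root in $0<w<1$ if $g<k$, and none otherwise.

{\it The circular bubble thus has bound states if and only if $1\le\gamma^2<1+4k^2$. In that range there are infinitely many non-degenerate levels, which accumulate only at $M=1/4G$.} The lower limit is the threshold of vacuum decay. The upper limit is a tension of Planckian size, whose precise value depends on our choice $a=0$.

\section{Conclusions}

We have reduced the bubble with an anti-de Sitter interior to two current algebras on its wall, without assuming circular symmetry. At the critical tension this gives a quantum theory with all the non-radial modes, a positive norm and an explicit spectrum. The whole effect of gravity on the mass formula is the term $4GMm$ in Eq.(\ref{main}). It arranges the string spectrum into finitely many towers below the mass $1/4G$. For this model the question raised in \cite{bmp} therefore has a positive answer. For the circular ring, the WKB estimate of \cite{zg} is replaced by a self-adjoint radius operator with known eigenfunctions.

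The quantum theory rests on choices which should be kept in view. Degenerate triads are admitted, and $a$ is a free parameter, as it is for the free string in three dimensions. The method of section 3 retains a longitudinal mode. That of section 4 removes it, but covers only an open part of the phase space and does not enforce $v>0$. The mass formula is common to both methods, but the degeneracies are not.

Several problems remain open. For $\gamma\ne1$ the constraints contain $A^+\cdot A^-$, which maps the vacuum to a sum over all levels with divergent norm. The non-radial modes then require a renormalization that we have not carried out. Bubbles with spin and bubbles with a de Sitter interior have also not been treated.

\begin{thebibliography}{99}
\bibitem{djh} S. Deser, R. Jackiw and G. 't Hooft, Ann. Phys. {\bf 152} (1984) 220.
\bibitem{witten} A. Ach\'ucarro and P. K. Townsend, Phys. Lett. {\bf B180} (1986) 89; E. Witten, Nucl. Phys. {\bf B311} (1988) 46.
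\bibitem{zg} H. Zaidi and J. Gegenberg, gr-qc/9311016.
\bibitem{fmp} W. Fischler, D. Morgan and J. Polchinski, Phys. Rev. {\bf D42} (1990) 4042.
\bibitem{bbn} V. A. Berezin, A. M. Boyarsky and A. Yu. Neronov, gr-qc/9708060.
\bibitem{or} L. Ort\'{\i}z and M. P. Ryan, gr-qc/0702127.
\bibitem{aes} A. Andrianov, Y. Elmahalawy and A. Starodubtsev, arXiv:1812.11425.
\bibitem{benm} S. Ben-Menahem, hep-th/9110016.
\bibitem{bmp} A. Banerjee, A. Mukhopadhyay and G. Policastro, arXiv:2404.02149.
\bibitem{ckmmp} A. Chakraborty, T. Kibe, M. Molina, A. Mukhopadhyay and G. Policastro, arXiv:2604.07463.
\bibitem{cdl} S. Coleman and F. De Luccia, Phys. Rev. {\bf D21} (1980) 3305.
\bibitem{mo} J. Maldacena and H. Ooguri, hep-th/0001053.
\bibitem{mm} E. J. Martinec and W. McElgin, hep-th/0106171.
\bibitem{bryant} H. B. Lawson, Ann. Math. {\bf 92} (1970) 335; R. L. Bryant, Ast\'erisque {\bf 154--155} (1987) 321.
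\bibitem{ahm} W. Abou Hamdan and C. Maneerat, arXiv:2605.08058.
\bibitem{emss} S. Elitzur, G. Moore, A. Schwimmer and N. Seiberg, Nucl. Phys. {\bf B326} (1989) 108.
\bibitem{egp} S. Hwang, Nucl. Phys. {\bf B354} (1991) 100; J. M. Evans, M. R. Gaberdiel and M. J. Perry, Nucl. Phys. {\bf B535} (1998) 152.
\bibitem{thorn} I. B. Frenkel, H. Garland and G. J. Zuckerman, Proc. Nat. Acad. Sci. {\bf 83} (1986) 8442; C. B. Thorn, Nucl. Phys. {\bf B286} (1987) 61.
\bibitem{kac} V. G. Kac and A. K. Raina, {\it Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras} (World Scientific, 1987).
\bibitem{brower} R. C. Brower, Phys. Rev. {\bf D6} (1972) 1655; P. Goddard and C. B. Thorn, Phys. Lett. {\bf B40} (1972) 235.
\bibitem{bh} J. D. Brown and M. Henneaux, Commun. Math. Phys. {\bf 104} (1986) 207; O. Coussaert, M. Henneaux and P. van Driel, Class. Quant. Grav. {\bf 12} (1995) 2961.
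\bibitem{orbits} E. Witten, Commun. Math. Phys. {\bf 114} (1988) 1; J. Balog, L. Feh\'er and L. Palla, Int. J. Mod. Phys. {\bf A13} (1998) 315.
\bibitem{akh} N. I. Akhiezer, {\it The Classical Moment Problem} (Oliver and Boyd, 1965).
\bibitem{kls} R. Koekoek, P. A. Lesky and R. F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, 2010), section 9.3.
\bibitem{mw} H.-J. Matschull and M. Welling, Class. Quant. Grav. {\bf 15} (1998) 2981.
\bibitem{wongli} R. Wong and H. Li, J. Comput. Appl. Math. {\bf 41} (1992) 65; {\it NIST Digital Library of Mathematical Functions}, section 2.9(ii).
\end{thebibliography}

\end{document}
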